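\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\FY}{\operatorname{FY}}
\newcommand{\SFY}{\operatorname{SFY}}

\title[Chow polynomials and SI-sequences]{A short proof that Chow polynomials\\ give SI-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schweitzer and Vecchi proved that the coefficients of the Chow polynomial of a weakly ranked poset form an SI-sequence. We give a short, self-contained proof that needs no symmetric chain decomposition. It rests on the product rule for derivatives, which shows that the sum of the variables is a Lefschetz element of the monomial algebra spanned by the Feichtner--Yuzvinsky monomials. We also reprove their two companion results: the existence of a K\"ahler algebra with this Hilbert--Poincar\'e series, now without the $g$-theorem, and the purity of the difference sequence for ranked posets.
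\end{abstract}

\maketitle

\section{Introduction}
Inequalities between the coefficients of a combinatorial polynomial are often best explained by a graded algebra. The model is Stanley's work on simplicial polytopes \cite{StaG}. He realizes the $h$-vector by an algebra with a Lefschetz element, divides by that element, and applies a theorem of Macaulay to the quotient. The same reasoning applies to the Chow ring of a matroid \cite{FY}, which has the K\"ahler package by a theorem of Adiprasito, Huh and Katz \cite{AHK}. Ferroni, Matherne and Vecchi extended the Hilbert--Poincar\'e series of this ring to an invariant $H_P$ of weakly ranked posets, the \emph{Chow polynomial}. They proved that it is palindromic and unimodal, and asked whether the ring extends as well \cite[Section~4.6]{FMV}.

Schweitzer and Vecchi \cite{SV} showed that there is no numerical obstruction to such a ring. Write $h(P)=(h_0,\dots,h_{n-1})$ for the coefficients of $H_P$, where $n$ is the weak rank of $P$. The purpose of this note is to give a simpler proof of their main theorem.

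\begin{theorem}[{\cite[Theorem~1.1]{SV}}]\label{thm:main1}
For every finite, bounded, weakly ranked poset $P$, the sequence $h(P)$ is an SI-sequence.
\end{theorem}

The proof in \cite{SV}, the only one we know of, splits the Feichtner--Yuzvinsky monomials into products of chains, as Angarone, Nathanson and Reiner \cite{ANR} did for matroids. It builds a particular symmetric chain decomposition of each product, describes the initial elements by a system of inequalities, and checks that they form a monomial order ideal when the factors are suitably ordered.

We observe that this order ideal need not be found at all. Stanley's argument does not use Poincar\'e duality, so we may apply it to the most naive algebra with the right dimensions, in which every monomial that is not a Feichtner--Yuzvinsky monomial is set to zero. It only remains to see that the sum of the variables is a Lefschetz element, and this follows by differentiating a hypothetical relation. The differentiation device is adapted from the proof by Reid, Roberts and Roitman \cite{RRR} of the Stanley--Watanabe theorem on monomial complete intersections \cite{StaW,Wat}. Hausel \cite{Hau} used Lefschetz maps on monomial algebras in a similar way for pure order ideals, but the Feichtner--Yuzvinsky order ideal is in general not pure. None of these results is assumed below.

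For completeness we also reprove the two results that accompany Theorem~\ref{thm:main1} in \cite{SV}.

\begin{corollary}[{\cite[Corollary~1.2]{SV}}]\label{cor:kahler}
For every finite, bounded, weakly ranked poset $P$, some Gorenstein algebra with the K\"ahler package has Hilbert--Poincar\'e series $H_P$.
\end{corollary}

In \cite{SV} this is deduced from the Billera--Lee construction of polytopes \cite{BL} and McMullen's Hodge--Riemann relations \cite{McM}. We replace both by the computation of one Gram matrix.

\begin{theorem}[{\cite[Theorem~1.3]{SV}}]\label{thm:main2}
If $P$ is moreover ranked, then the difference sequence $\Delta h(P)$ is a pure $O$-sequence.
\end{theorem}

For this statement we do use the order ideal discovered in \cite{SV}, but we count its elements by a telescoping sum.

Section~\ref{sec:background} fixes the definitions. The proof of Theorem~\ref{thm:main1} consists of the lemma in Section~\ref{sec:derivatives} and its application in Section~\ref{sec:main1}. Sections~\ref{sec:kahler} and~\ref{sec:main2} treat Corollary~\ref{cor:kahler} and Theorem~\ref{thm:main2}, and are not needed for the main theorem.

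\section{Background}\label{sec:background}

\subsection{Monomial order ideals and SI-sequences}
A \emph{monomial order ideal} is a finite set of monomials that is closed under taking divisors. It is \emph{pure} if its maximal elements under divisibility all have the same degree. Its \emph{$h$-vector} lists the number of its elements in each degree, and the $h$-vectors of (pure) monomial order ideals are the \emph{(pure) $O$-sequences}.

\begin{definition}
A sequence $h=(h_0,\dots,h_e)$ with $h_0=1$ is an \emph{SI-sequence} if $h_k=h_{e-k}$ for all $k$ and
\[
\Delta h=(h_0,\ h_1-h_0,\ \dots,\ h_{\lfloor e/2\rfloor}-h_{\lfloor e/2\rfloor-1})
\]
is an $O$-sequence. Such a sequence is in particular nonnegative and unimodal.
\end{definition}

\subsection{Standard graded algebras}
By an \emph{algebra} we mean a finite-dimensional quotient $A=A_0\oplus\dots\oplus A_e$ of a real polynomial ring by a homogeneous ideal, all variables having degree one. Its \emph{Hilbert--Poincar\'e series} is $\sum_k\dim(A_k)t^k$. We need only the easy part of Macaulay's theorem \cite{Mac}.

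\begin{proposition}\label{prop:macaulay}
Every algebra has a basis that is a monomial order ideal.
\end{proposition}
\begin{proof}
Order the monomials of each degree lexicographically, and discard those that equal, in the algebra, a linear combination of smaller ones. The remaining monomials form a basis, and every multiple of a discarded monomial is discarded.
\end{proof}

We call $\ell\in A_1$ a \emph{Lefschetz element} if multiplication by $\ell^{e-2k}$ is a bijection $A_k\to A_{e-k}$ for all $0\le k\le e/2$. The algebra has the \emph{K\"ahler package} if there are a Lefschetz element $\ell$ and an isomorphism $\varphi\colon A_e\to\bR$ with the following properties.
\begin{itemize}
\item \emph{Poincar\'e duality:} the pairings $(f,f')\mapsto\varphi(ff')$ on $A_k\times A_{e-k}$ are non-degenerate. This says that $A$ is \emph{Gorenstein}.
\item \emph{Hodge--Riemann relations:} for $k\le e/2$, the form $(-1)^k\varphi(\ell^{e-2k}ff')$ is positive definite on the kernel of $\ell^{e-2k+1}$ in $A_k$.
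\end{itemize}

\subsection{Chow polynomials}
Throughout, $P$ is a finite poset with least element $\zero$ and greatest element $\one$. It is \emph{weakly ranked}, meaning that it carries a strictly increasing function $\rho\colon P\to\bN$ with $\rho(\zero)=0$. Its \emph{weak rank} is $n=\rho(\one)$, and it is \emph{ranked} if $\rho$ increases by one along every cover relation. The one-element poset has $H_P=1$, so we assume $n\ge1$. We use the same definition as \cite{SV}, which comes from \cite[Theorem~4.1]{FMV}.

\begin{definition}\label{def:chow}
The \emph{Chow polynomial} of $P$ is
\[
H_P(t)=\sum_kh_kt^k=\sum_{s\ge0}\ \sum_{\zero=p_0<p_1<\dots<p_s\le\one}\ \prod_{i=1}^s\bigl(t+t^2+\dots+t^{\rho(p_i)-\rho(p_{i-1})-1}\bigr),
\]
where an empty sum is zero.
\end{definition}

Let $R=\bR[x_p: p\in P,\ p\ne\zero]$ and write $z=x_{\one}$. A chain $\zero=p_0<p_1<\dots<p_{s+1}=\one$, with $s\ge0$, has \emph{gaps} $d_i=\rho(p_i)-\rho(p_{i-1})$, and $d_1+\dots+d_{s+1}=n$. The set $\FY=\FY(P)$ of \emph{Feichtner--Yuzvinsky monomials} consists of the monomials
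\begin{equation}\label{eq:FY}
u=x_{p_1}^{a_1}\cdots x_{p_s}^{a_s}z^b,\qquad 1\le a_i\le d_i-1,\qquad 0\le b\le d_{s+1}-1,
\end{equation}
for all such chains. The following facts are known; see \cite{FY,ANR,SV}.

\begin{proposition}\label{prop:FY}
The set $\FY$ is a monomial order ideal with $h$-vector $h(P)$, and $h_k=h_{n-1-k}$ for all $k$.
\end{proposition}
\begin{proof}
Expanding Definition~\ref{def:chow} gives one term $t^{\deg u}$ for each $u\in\FY$, where the chains containing $\one$ account for the monomials with $b>0$. Dividing $u$ by a variable lowers one exponent. If this removes $p_i$ from the chain, then the next gap grows, so the bounds in \eqref{eq:FY} still hold. Finally, the involution $a_i\mapsto d_i-a_i$, $b\mapsto d_{s+1}-1-b$ of $\FY$ exchanges the degrees $k$ and $n-1-k$.
\end{proof}

\section{Derivatives and monomial ideals}\label{sec:derivatives}
Recall that a polynomial lies in a monomial ideal $J$ exactly when all of its monomials do. For a monomial $y$, the set $J:y=\{f: yf\in J\}$ is again a monomial ideal.

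\begin{lemma}\label{lem:key}
Let $J$ be a monomial ideal in a real polynomial ring, and let $\ell$ be the sum of the variables. Suppose that $f$ is homogeneous of degree $k$ and that $\ell^mf\in J$ for some $m\ge0$. Then $\ell^{m+k}u\in J$ for every monomial $u$ occurring in $f$.
\end{lemma}
\begin{proof}
We use induction on $k$, for all $J$ and $m$ at once. The case $k=0$ is trivial. Otherwise let $x$ be a variable dividing $u$. The operator $x\partial_x$ multiplies each monomial by a scalar, so it preserves $J$. By the product rule,
\[
x\,\ell^{m+1}\partial_xf=\ell\cdot x\partial_x(\ell^mf)-mx\cdot\ell^mf\in J .
\]
Thus $\ell^{m+1}\partial_xf\in J:x$. The form $\partial_xf$ has degree $k-1$ and contains the monomial $u/x$. By induction $\ell^{m+k}(u/x)\in J:x$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:main1}
Let $I\subset R$ be the linear span of the monomials outside $\FY$. By Proposition~\ref{prop:FY}, $I$ is a monomial ideal and the algebra $A=R/I$ has $\dim A_k=h_k$.

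\begin{theorem}\label{thm:lefschetz}
The sum $\ell$ of the variables is a Lefschetz element of $A$.
\end{theorem}
\begin{proof}
Let $m=n-1-2k\ge0$. As $h_k=h_{n-1-k}$, it suffices to show that $\ell^m$ is injective on $A_k$. Suppose that $\ell^mf\in I$, where $f$ is a nonzero linear combination of elements of $\FY$ of degree $k$. Among the monomials of $f$, written as in \eqref{eq:FY}, choose one, $u$, with $s$ minimal.

Set all variables other than $x_{p_1},\dots,x_{p_s},z$ to zero, and denote this operation by a bar. It only deletes terms, so $\bar\ell^{\,m}\bar f\in I$. The monomial $u$ survives, and by the minimality of $s$ every monomial of $\bar f$ is divisible by $y=x_{p_1}\cdots x_{p_s}$. Apply Lemma~\ref{lem:key} in $\bar R=\bR[x_{p_1},\dots,x_{p_s},z]$ to the ideal $(I\cap\bar R):y$ and the form $\bar f/y$ of degree $k-s$. This gives
\[
\bar\ell^{\,m+k-s}\,u\in I .
\]
The left side has degree $m+2k-s=n-1-s$. Every monomial of $\bar R$ of this degree that is divisible by $u$ occurs in it with a positive coefficient, and therefore lies in $I$. But
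\[
x_{p_1}^{d_1-1}\cdots x_{p_s}^{d_s-1}z^{d_{s+1}-1}
\]
is such a monomial, and it belongs to $\FY$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The sequence $h(P)$ is palindromic by Proposition~\ref{prop:FY}. For $1\le k\le(n-1)/2$, Theorem~\ref{thm:lefschetz} shows that $\ell\colon A_{k-1}\to A_k$ is injective, so
\[
\dim(A/\ell A)_k=h_k-h_{k-1}.
\]
Take a basis of $A/\ell A$ as in Proposition~\ref{prop:macaulay}. Its elements of degree at most $(n-1)/2$ form a monomial order ideal with $h$-vector $\Delta h(P)$.
\end{proof}

\begin{remark}
For a geometric lattice, $I$ is the initial ideal found in \cite{FY}, so $A$ is a degeneration of the Chow ring. It is usually not Gorenstein, and so it is not the ring sought in \cite{FMV}. For instance, if $P=\{\zero<p<\one\}$ and $\rho(p)=r\ge2$, then $A=\bR[x,z]/(x^r,xz^{n-r},z^n)$ has a two-dimensional socle.
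\end{remark}

\section{Proof of Corollary~\ref{cor:kahler}}\label{sec:kahler}
The corollary follows from Theorem~\ref{thm:main1} and the next proposition, which is known from \cite{BL,McM}. Our proof follows Altafi \cite{Alt}, who obtained the strong Lefschetz property from a generically weighted sum over a finite set of points. We take as points the exponent vectors of an order ideal, a classical device (cf.\ \cite{Har}), and choose the weights so that the Hodge--Riemann relations hold too.

\begin{proposition}\label{prop:kahler}
For every SI-sequence $h=(h_0,\dots,h_e)$ there is an algebra with the K\"ahler package and Hilbert--Poincar\'e series $\sum_kh_kt^k$.
\end{proposition}
\begin{proof}
Let $M\subset\bN^N$ be the set of exponent vectors of a monomial order ideal with $h$-vector $\Delta h=(g_0,g_1,\dots)$, and write $|a|=\sum_ia_i$. Let $V_k$ be the space of functions $M\to\bR$ given by polynomials of degree at most $k$, with $V_{-1}=0$. It is spanned by the functions
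\[
\beta_a(c)=\prod_{i=1}^N\binom{c_i}{a_i},\qquad a\in\bN^N,\ |a|\le k .
\]
We have $\beta_a(a)=1$, and $\beta_a(c)=0$ unless $a\le c$ coordinatewise. So $\beta_a$ vanishes on $M$ when $a\notin M$, and the $\beta_a$ with $a\in M$ and $|a|\le k$ form a basis of $V_k$. In particular $\dim V_k=h_k$ for $k\le e/2$.

For $\varepsilon>0$ put
\[
Q(f,f')=\sum_{c\in M}(-\varepsilon)^{|c|}f(c)f'(c).
\]
Only points $c\ge a,a'$ contribute to $Q(\beta_a,\beta_{a'})$, and these satisfy $|c|>(|a|+|a'|)/2$ unless $c=a=a'$. Hence, as $\varepsilon\to0$, the Gram matrix of the functions $\varepsilon^{-|a|/2}\beta_a$, $a\in M$, tends to the diagonal matrix with entries $(-1)^{|a|}$. Fix $\varepsilon$ so small that, for every $k\le e/2$, the form $Q$ is non-degenerate on $V_k$ with signature $\sum_{i\le k}(-1)^ig_i$. Here the signature is the number of positive eigenvalues minus the number of negative ones.

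Let $S=\bR[y_0,\dots,y_N]$. A form $f\in S_k$ defines a function $c\mapsto f(1,c)$ on $M$, and this maps $S_k$ onto $V_k$. Define $\varphi\colon S_e\to\bR$ by $\varphi(f)=Q(f,1)$, so that $\varphi(ff')=Q(f,f')$ for $f\in S_k$ and $f'\in S_{e-k}$. Note that $\varphi(y_0^e)=Q(1,1)\ne0$. Let $B$ be the quotient of $S$ by the ideal whose part of degree $k$ is $\{f\in S_k:\varphi(fS_{e-k})=0\}$ for $k\le e$, and $S_k$ for $k>e$. By construction $(B,\varphi)$ has Poincar\'e duality.

Let $k\le e/2$. Since $V_k\subseteq V_{e-k}$ and $Q$ is non-degenerate on $V_k$, a form $f\in S_k$ is zero in $B$ exactly when it vanishes on $M$. Thus $B_k=V_k$, and by duality $\dim B_{e-k}=h_k=h_{e-k}$. The form $\varphi(y_0^{e-2k}ff')$ on $B_k$ is $Q$, which is non-degenerate, so $y_0$ is a Lefschetz element. Finally, $f\in B_k$ is killed by $y_0^{e-2k+1}$ exactly when $Q(f,V_{k-1})=0$. The orthogonal complement of $V_{k-1}$ in $V_k$ has dimension $g_k$ and signature $(-1)^kg_k$, so $(-1)^kQ$ is positive definite on it.
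\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:main2}
Following \cite{SV}, let $\SFY(P)$ be the set of monomials \eqref{eq:FY} with $b=0$ and
\begin{equation}\label{eq:SFY}
\rho(p_i)+a_i+2(a_{i+1}+\dots+a_s)\le n\qquad\text{for }1\le i\le s .
\end{equation}
Passing to a divisor removes some of these inequalities and does not increase the left sides of the others, so $\SFY(P)$ is a monomial order ideal. Since $\rho(p_1)\ge a_1+1$, the first inequality shows that its elements have degree at most $(n-1)/2$. Below, coefficients with index out of range are zero.

\begin{proposition}\label{prop:count}
Let $P$ be weakly ranked. For every integer $k\le(n-1)/2$, the set $\SFY(P)$ has $h_k-h_{k-1}$ elements of degree $k$.
\end{proposition}
\begin{proof}
We use induction on $n$, and we may assume $k\ge1$. For $\zero<p<\one$, give the interval $[p,\one]$ the weak rank function $\rho-\rho(p)$ and put $h^p=h([p,\one])$. An element of $\FY(P)$ is either one of $1,z,\dots,z^{n-1}$, or is uniquely of the form $x_p^av$ with $\zero<p<\one$, $1\le a<\rho(p)$ and $v\in\FY([p,\one])$. Therefore
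\begin{equation}\label{eq:diff}
h_k-h_{k-1}=\sum_{\zero<p<\one}\ \sum_{a=1}^{\rho(p)-1}\bigl(h^p_{k-a}-h^p_{k-1-a}\bigr)=\sum_{\zero<p<\one}\bigl(h^p_{k-1}-h^p_{k-\rho(p)}\bigr).
\end{equation}
Fix $p$ and let $r=\rho(p)$. By \eqref{eq:FY} and \eqref{eq:SFY}, the elements of $\SFY(P)$ of degree $k$ with $p_1=p$ are the monomials $x_p^{k-j}v$, where $v\in\SFY([p,\one])$ has degree $j$ and
\[
k-r<j\le c:=\min(k-1,\ n-r-k).
\]
The two entries of the minimum add up to $n-r-1$. Hence $c\le(n-r-1)/2$, and $h^p_c=h^p_{k-1}$ by palindromicity. Also $c\ge k-r$, because $r\ge1$ and $2k\le n$. By induction the number of these monomials is
\[
\sum_{j=k-r+1}^{c}\bigl(h^p_j-h^p_{j-1}\bigr)=h^p_{k-1}-h^p_{k-r},
\]
which is the term of $p$ in \eqref{eq:diff}.
\end{proof}

\begin{remark}
Propositions~\ref{prop:FY} and~\ref{prop:count} give a second proof of Theorem~\ref{thm:main1} without symmetric chains. It uses no algebra, but it requires knowing the inequalities \eqref{eq:SFY} in advance.
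\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Proposition~\ref{prop:count} it suffices to show that $\SFY(P)$ is pure. Let $u=x_{p_1}^{a_1}\cdots x_{p_s}^{a_s}\in\SFY(P)$ have degree $k<\lfloor(n-1)/2\rfloor$, so that $2k+3\le n$. We will find $q$ with $ux_q\in\SFY(P)$.

Put $a_{s+1}=0$. The $s+1$ positive integers $d_i-a_i$ have sum $n-k\ge k+3\ge s+3$. Let $i$ be the least index with $d_i-a_i\ge2$. If $d_i-a_i=2$, then the bound on the sum forces $i\le s$, and we take $q=p_i$. If $d_i-a_i\ge3$, we take $q$ with $p_{i-1}<q<p_i$ and $\rho(q)=\rho(p_{i-1})+2$, which exists because $P$ is ranked.

In both cases $ux_q$ lies in $\FY$ and is not divisible by $z$. Write $\alpha_p$ for the exponent of $x_p$ in $ux_q$, and let $p,p'$ range over the elements with positive exponent. For $p>q$, inequality \eqref{eq:SFY} is the same for $ux_q$ as for $u$. For each $p\le q$, the gap ending at $p$ equals $\alpha_p+1$ by construction, so
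\[
\rho(p)=\sum_{p'\le p}(\alpha_{p'}+1)\le\alpha_p+1+2\sum_{p'<p}\alpha_{p'} .
\]
The left side of \eqref{eq:SFY} at $p$ is therefore at most $1+2\deg(ux_q)=2k+3\le n$. Hence $ux_q\in\SFY(P)$.
\end{proof}

\end{document}
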